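\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Dh}{\mathcal{D}_h}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Continuity and initial segments of the hyperdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a local condition under which a countable uppersemilattice is isomorphic to an initial segment of the hyperdegrees, $\Dh$. It holds for all countable distributive uppersemilattices and for a finitely generated lattice that embeds in no hyperarithmetic lattice. We also show that a distributive lattice of size at most $\aleph_1$ is isomorphic to an initial segment of $\Dh$ if and only if it has a least element and its principal ideals are countable. In the other direction, we construct a recursive lattice that is not isomorphic to any initial segment of $\Dh$. The theorem of Kjos-Hanssen and Shore [2010] on sublattices of hyperarithmetic lattices therefore needs a further hypothesis. We supply one, a continuity condition on hyperarithmetic descending sequences, and prove that it is necessary in a class of examples. These results answer three of their questions.
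\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem about any degree structure is to determine its initial segments. For the Turing degrees, Spector [1956] constructed a minimal degree, Lachlan [1968] realized the countable distributive lattices and Lerman [1971] the finite lattices. Lachlan and Lebeuf [1976] then realized all countable uppersemilattices (\emph{usls}) with least element. Abraham and Shore [1986] extended this to usls of size $\aleph_1$ whose principal ideals are countable.

For the degrees of constructibility the forcing must also preserve $\omega_1$, and there are real restrictions. Adamowicz [1976] realized the finite lattices, and Groszek and Shore [1988] the constructibly countable dual algebraic ones. Lubarsky [1987] showed that a countable lattice initial segment must be complete.

For the hyperdegrees the ordinal to be preserved is $\ck$. Gandy and Sacks [1967] constructed a minimal hyperdegree and Thomason [1970] realized the finite distributive lattices. Kjos-Hanssen and Shore [2010] realized the countable locally finite lattices, and so confirmed Sacks's conjecture that all countable distributive lattices occur. Barnes [2016], [2017] has since built on the finite case to obtain decidability results. The main theorem of Kjos-Hanssen and Shore (their Theorem 1.2) states more generally that every sublattice of a hyperarithmetic lattice is isomorphic to an initial segment of $\Dh$. They ask whether any other lattice occurs (Question 6.1), whether every hyperarithmetic usl occurs (Question 6.4), and whether an $\omega$-chain with an exact pair and its join occurs (Question 6.5).

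We show that the answers are yes, no and yes. The negative answer holds already for lattices.

\begin{theorem}\label{ctrex}
There is a finitely generated recursive lattice that is not isomorphic to any initial segment of $\Dh$.
\end{theorem}

The proof, in \S\ref{quest}, is independent of our forcing construction. It follows that Theorem 1.2 of Kjos-Hanssen and Shore [2010] is false as stated. The difficulty is in their Proposition 4.5. It uses splittings modulo an element $w$ of $\mathcal L_{k+n}$, whereas their Lemma 4.4 provides them only for $w$ in the finite lowersemilattice $K(P)$ attached to a condition. Indeed, if $a,b\in K(P)$ and $a\vee b\notin K(P)$, then $G_a\oplus G_b$ cannot be equivalent to $G_z$ for any $z\in K(P)$. This difficulty disappears when the $K(P)$ can be taken to be sublattices. Their result on locally finite lattices is correct, and is included in Corollary \ref{lattices} below.

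We now describe the hypothesis that we use. All usls, and all lattices to be realized, have a least element $0$, and usl homomorphisms preserve $0$ and $\vee$. We write $\Id(U)$ for the lattice of ideals of $U$ and identify $u\in U$ with $\dn u=\{v\mid v\le u\}$. A set $G$ and its hyperdegree are \emph{dominated} if every function hyperarithmetic in $G$ is bounded by a hyperarithmetic function.

\begin{definition}
A bounded hyperarithmetic lattice is \emph{h-continuous} if every hyperarithmetic sequence $c_0\ge c_1\ge\cdots$ in it has an infimum $c$, and $p\vee c=\bigwedge_n(p\vee c_n)$ for every $p$.
\end{definition}

\begin{definition}
For a finite subset $A$ of an usl $U$, let $\Th(A)$ be the set of inequalities $a\le t$ true in $\Id(U)$, where $a\in A$ and $t$ is a term in $\vee,\wedge,0,1$ and the elements of $A$. We call $U$ \emph{approximable} if the following hold for every finite $A\subseteq U$.
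\begin{enumerate}
\item $\Th(A)$ is $\Pi^1_1$.
\item For every hyperarithmetic $R\subseteq\Th(A)$ there are an h-continuous lattice $L$, a map $\iota:A\to L$ under which all members of $R$ hold in $L$, and an usl homomorphism $r:L\to U$ with $r\iota=\mathrm{id}_A$.
\end{enumerate}
No uniformity in $A$ is required.
\end{definition}

\begin{theorem}\label{main}
Every countable approximable usl $U$ is isomorphic to an ideal of $\Dh$. The ideal can be chosen to consist of dominated hyperdegrees below that of $\KO\oplus U$.
\end{theorem}

\begin{corollary}\label{lattices}
A countable lattice is isomorphic to an initial segment of $\Dh$ if each of its finite subsets lies in a sublattice isomorphic to an h-continuous lattice.
\end{corollary}

\begin{proof}
Given $A$, let $L$ be such a sublattice containing $A\cup\{0\}$. Then $\Th(A)$ can be evaluated in $L$, and the inclusions serve as $\iota$ and $r$.
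\end{proof}

This covers the locally finite lattices. It also covers the hyperarithmetic dual algebraic ones, for which Kjos-Hanssen and Shore point out that the set theoretic method suffices. Their theorem holds for every hyperarithmetic lattice whose finitely generated sublattices are h-continuous. The next two corollaries concern structures outside the scope of its statement. Recall that an usl is \emph{distributive} if $c\le a\vee b$ implies that $c=a'\vee b'$ for some $a'\le a$ and $b'\le b$.

\begin{corollary}
Every countable distributive usl is isomorphic to an initial segment of $\Dh$. In particular, so is the usl $x_0<x_1<\cdots<x,y<x\vee y$.
\end{corollary}

\begin{proof}
By a theorem of Ershov and Pudl\'ak (see Pudl\'ak [1985]), each finite subset $A$ of a distributive usl $U$ lies in a finite distributive subusl $L$. The lattice $\Id(U)$ is also distributive. Writing $t$ as a meet of joins, we see that $a\le t$ holds in $\Id(U)$ if and only if it holds in $L$. So $U$ is approximable.
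\end{proof}

\begin{corollary}\label{nonhyp}
Some finitely generated lattice of finite height is isomorphic to an initial segment of $\Dh$ but embeds in no hyperarithmetic lattice.
\end{corollary}

The example is given in \S\ref{quest}. Our forcing also extends the result conjectured by Sacks beyond the countable case.

\begin{theorem}\label{aleph}
A distributive lattice of size at most $\aleph_1$ is isomorphic to an initial segment of $\Dh$ if and only if it has a least element and all its principal ideals are countable.
\end{theorem}

A linear order with countable principal ideals has size at most $\aleph_1$, so this determines all linearly ordered initial segments of $\Dh$. In particular, $\omega_1$ is one. Under the continuum hypothesis it determines all distributive lattice initial segments.

We do not characterize all countable initial segments. We do show, in Theorem \ref{sharp}, that for a class of lattices including our counterexample, h-continuity is exactly the condition for realization below a dominated degree. The same examples rule out any $\Pi^1_1$ criterion, even for recursive lattices.

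\begin{theorem}\label{hard}
The set of indices of recursive lattices isomorphic to initial segments of $\Dh$ is $\Sigma^1_1$-hard.
\end{theorem}

As in Kjos-Hanssen and Shore [2010], a forcing condition mentions finitely many elements of $U$, and fusion works because some of them can be forgotten. We add two ingredients. The first is a class of finite representations that can be pulled back along usl homomorphisms. The second is a splitting construction in which a reduction determines a filter of $L$ rather than an element. A category argument makes the infimum of this filter constant, and h-continuity lets us identify the reduction with that infimum.

We define the representations and the forcing in \S\ref{forcing}, prove the fusion lemma in \S\ref{fusionsec} and verify Theorem \ref{main} in \S\ref{versec}. The representation theorem is proved in \S\ref{repsec} and Theorem \ref{aleph} in \S\ref{alephsec}. The examples, the converse results and some questions are in \S\ref{quest}.

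\section{Representations and the notion of forcing}\label{forcing}

We use the following standard facts and their relativizations (see Sacks [1990]).
\begin{enumerate}
\item[(F1)] A $\Pi^1_1$ relation on numbers is uniformized by a $\Pi^1_1$ partial function, which is hyperarithmetic on any hyperarithmetic subset of its domain (\emph{selection}). A $\Sigma^1_1$ subset of $\KO$ is bounded below $\ck$ (\emph{boundedness}). The member of a $\Sigma^1_1$ singleton is hyperarithmetic.
\item[(F2)] If $\omega_1^Y=\ck$, every function hyperarithmetic in $Y$ is $f(Y)$ for a total $\Delta^1_1$ map $f$. If $\omega_1^Y>\ck$, then $\KO\le_hY$.
\item[(F3)] A $\Delta^1_1$ map from a hyperarithmetic product of finite sets into $\omega^\omega$ is continuous on the intersection of some hyperarithmetic sequence of dense open sets. (This is the definability of Cohen forcing for ranked sentences, due to Feferman [1965].)
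\end{enumerate}
A continuous $\Delta^1_1$ map on such a product has a hyperarithmetic code, obtained from its values on a dense sequence. We always work with such codes.

\begin{definition}
Let $L$ be a bounded lattice. An \emph{$L$-space} is a nonempty set $X$ with a symmetric map $d:X^2\to L$ such that $d(\alpha,\alpha)=1$ and $d(\alpha,\beta)\wedge d(\beta,\gamma)\le d(\alpha,\gamma)$. We write $\alpha\equiv_u\beta$ for $u\le d(\alpha,\beta)$. An \emph{isometry} is a map, not necessarily onto, that preserves $d$.
\end{definition}

The $\equiv_u$ are equivalence relations, and $\equiv_{u\vee v}$ is the intersection of $\equiv_u$ and $\equiv_v$. Distinct points may be congruent modulo $1$. We prove the next theorem in \S\ref{repsec}.

\begin{theorem}\label{repthm}
To each bounded lattice $L$ one can assign a class of finite $L$-spaces, called \emph{tame}, with the following properties.
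\begin{enumerate}
\item All two point spaces are tame. For countable $L$, the class is r.e.\ in $L$.
\item If $\pi:L\to L'$ is a homomorphism of bounded lattices and $(X,d)$ is a tame $L$-space, then $(X,\pi d)$ is tame.
\item If $\varphi:L\to L'$ is an usl homomorphism, $(X,d)$ is a tame $L'$-space and $S\subseteq L$ is finite, then there is a tame $L$-space $(X,d^*)$ such that $\varphi d^*\le d$ and, for $s\in S$ and $\alpha,\beta\in X$,
\[s\le d^*(\alpha,\beta)\iff\varphi(s)\le d(\alpha,\beta).\]
\item If $L$ is hyperarithmetic, there is a hyperarithmetic chain $\Theta_0\subseteq\Theta_1\subseteq\cdots$ of tame spaces whose union $\Theta$ has the following interpolants.

\emph{Meet:} If $\gamma\equiv_{x\wedge y}\delta$ in $\Theta$, then $\gamma$ and $\delta$ are joined by a finite sequence in which consecutive points are congruent modulo $x$ or modulo $y$.

\emph{Homogeneity:} If $X$ is tame, $\alpha,\beta\in X$, $\gamma,\delta\in\Theta$ and $d(\alpha,\beta)\le d(\gamma,\delta)$, then there are isometries $h_1,h_2,h_3:X\to\Theta$ with
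\[\gamma\equiv_1h_1\alpha,\quad h_1\beta\equiv_1h_2\alpha,\quad h_2\beta\equiv_1h_3\alpha,\quad h_3\beta\equiv_1\delta.\]
In particular, every tame space has an isometry into $\Theta$.
\end{enumerate}
\end{theorem}

Through \S\ref{versec} we fix an approximable usl $U$, not necessarily countable. For finite $A\subseteq U$, an \emph{$A$-structure} is a finite nonempty set with an equivalence relation $\equiv_a$ for each $a\in A$. On products these relations are defined coordinatewise. An \emph{embedding} is a map $h$ such that $\alpha\equiv_a\beta\Leftrightarrow h\alpha\equiv_ah\beta$ for all $a\in A$; it need not be one-one. A map $\iota:A\to L$ makes each finite $L$-space into an $A$-structure, its \emph{trace}, by means of the relations $\equiv_{\iota a}$. Let $\CC(A)$ be the class of traces of tame $\Id(U)$-spaces. If $A\subseteq B$, then $\CC(A)$ consists exactly of the reducts of the members of $\CC(B)$.

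\begin{lemma}\label{approx}
The class $\CC(A)$ is $\Sigma^1_1$. For every hyperarithmetic class $\EE\supseteq\CC(A)$ there are an h-continuous $L$, a map $\iota:A\to L$ and an usl homomorphism $r:L\to U$ such that $r\iota=\mathrm{id}_A$ and all traces of tame $L$-spaces lie in $\EE$.

If $U$ is a lattice and $A$ is a finite sublattice containing $0$, then $\CC(A)$ is the class of traces of tame $A$-spaces, so we may take $L=A$ and let $\iota,r$ be the inclusions.
\end{lemma}

\begin{proof}
Let $F$ be the free bounded lattice on $A$. For a tame $F$-space $X$, let $N(X)$ be the finite set of inequalities $a\le d(\alpha,\beta)$, with $a\in A$ and $\alpha,\beta\in X$, that fail in $F$. Any map $A\to L$ extends to a homomorphism $F\to L$. By Theorem \ref{repthm}(2) and (3), the traces of tame $L$-spaces are exactly the traces of those tame $F$-spaces $X$ for which no member of $N(X)$ holds in $L$.

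Thus $\CC(A)$ consists of the traces of those $X$ with $N(X)\cap\Th(A)=\emptyset$. This gives the first assertion. It also gives the last, since in that case $\Th(A)$ can be evaluated in $A$. For each $X$ whose trace is not in $\EE$, select a member of $N(X)\cap\Th(A)$. By (F1) the selected inequalities form a hyperarithmetic set $R$. Now apply approximability to $R$.
\end{proof}

\begin{definition}
A \emph{condition} $P$ consists of a finite set $A=\dom P\subseteq U$, a hyperarithmetic sequence of $A$-structures $X_n$, called its \emph{levels}, and hyperarithmetic continuous maps $g_a:\prod_nX_n\to2^\omega$ for $a\in A$, such that:
\begin{enumerate}
\item $g_a(\xi)=g_a(\eta)$ if and only if $\xi\equiv_a\eta$;
\item the class $\EE(P)$ of $A$-structures that embed in infinitely many levels includes $\CC(A)$.
\end{enumerate}
We write $g=\langle g_a\mid a\in A\rangle$ and let $[P]\subseteq(2^\omega)^A$ be the range of $g$. A condition $Q$ \emph{extends} $P$, $Q\le P$, if $\dom Q\supseteq A$ and the projection $[Q]\res A$ is contained in $[P]$.
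\end{definition}

For fixed $A$, the indices of conditions with domain $A$ form a $\Pi^1_1$ set by Lemma \ref{approx}. Extension is arithmetic in the codes by compactness. For $\sigma\in\prod_{n<l}X_n$, the \emph{cone} $P_\sigma$ is the condition obtained by replacing each $X_n$, $n<l$, by $\{\sigma(n)\}$. For $B\subseteq\dom P$, forgetting the elements outside $B$ gives a condition $P\res B$.

\begin{lemma}\label{reshape}
Let $B\supseteq\dom P$ be finite. Let $\langle Y_n\rangle$ be a hyperarithmetic sequence of $B$-structures whose reducts lie in $\EE(P)$, and suppose that each member of $\CC(B)$ embeds in infinitely many $Y_n$. Then $P$ has an extension with domain $B$ and levels $Y_n$. Such a sequence exists for every $B$.
\end{lemma}

\begin{proof}
Embed the $Y_n$ in distinct levels of $P$, fix a point in each remaining level, and compose with the $g_a$. For new $b\in B$, let $g_b$ code the sequence of $\equiv_b$ classes. For the last assertion, list all $B$-structures with reducts in $\EE(P)$, each infinitely often.
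\end{proof}

\section{The fusion lemma}\label{fusionsec}

The next lemma is our form of the fusion lemma of Gandy and Sacks [1967]. Throughout this section $\langle W_k\rangle$ lists the structures for the domain under consideration, each infinitely often.

\begin{lemma}[Fusion]\label{fusion}
Let $P$ have domain $A$ and let $D_k$, $k\in\omega$, be uniformly $\Pi^1_1$ sets of conditions with domain $A$. Suppose that every extension of $P$ with domain $A$ has an extension in each $D_k$. Then there are $Q\le P$ with domain $A$ and a hyperarithmetic sequence of finite sets $E_k\subseteq D_k$ such that $[Q]\subseteq\bigcup_{R\in E_k}[R]$ for every $k$.
\end{lemma}

\begin{proof}
We first explain how to refine one cone. Let $S$ have levels $X_n$, let $|\sigma|=l$, and let $R\le S_\sigma$ have levels $Y_n$, both conditions having domain $A$. There is a hyperarithmetic continuous map $h:\prod Y_n\to\prod_{n\ge l}X_n$ with $g^R(\eta)=g^S(\sigma h(\eta))$. Indeed, this equation determines each coordinate of $h(\eta)$ up to congruence modulo all $a\in A$, and we take the least choice. Continuity follows from compactness. The map $h$ is an embedding. Hence the levels $X_0,\dots,X_{l-1},Y_0,Y_1,\dots$ and the map $\tau\eta\mapsto g^S(\tau h(\eta))$ define a condition $S'$. We have $[S'_\sigma]=[R]$, and $S'_\tau\le S_\tau$ for all $\tau$ of length $l$.

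Put $P^0=P$ and $l_0=0$. Given $P^k$ and $l_k$, treat each $\sigma$ of length $l_k$ in turn: select an extension in $D_k$ of the current cone at $\sigma$ and apply the operation above. Let $P^{k+1}$ be the result and $E_k$ the set of selected conditions. Choose $l_{k+1}>l_k$ so that the cones of $P^{k+1}$ of that length have diameter at most $2^{-k}$. If $W_k\in\EE(P^{k+1})$, also require that $W_k$ embed in some level $n$ of $P^{k+1}$ with $l_k\le n<l_{k+1}$. By (F1) this recursion is hyperarithmetic.

Each level is eventually constant. Give $Q$ the limiting levels, and let $g^Q(\xi)$ be the unique point of $\bigcap_k[P^k_{\xi\res l_k}]$. In any condition, the cones at two strings of equal length have the same $a$th projection if the strings are congruent modulo $a$, and disjoint $a$th projections otherwise. So $g^Q_a(\xi)=g^Q_a(\eta)$ exactly when $\xi\equiv_a\eta$. The choice of the $l_k$ ensures that $g^Q$ is continuous and that $\CC(A)\subseteq\EE(Q)$. Finally, $[Q]\subseteq[P^{k+1}]\subseteq\bigcup_{R\in E_k}[R]$.
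\end{proof}

Fix a finite $A\subseteq U$ and a Turing functional $\Phi_e$. For $k\in\omega$ and $\nu\in\KO$, let $B_{k,\nu}$ be the set of $Z\in(2^\omega)^A$ such that $\Phi_e^Z$ is a linear ordering of $\omega$ in which the predecessors of $k$ are well ordered with type less than $|\nu|$. These sets are uniformly $\Delta^1_1$. A condition $Q$ with $A\subseteq\dom Q$ \emph{settles} $(A,e)$ if one of the following holds:
\begin{enumerate}
\item[(a)] for every $Z\in[Q]\res A$, $\Phi_e^Z$ is a well ordering of type less than $\ck$;
\item[(b)] for some $k$ there are no $\nu\in\KO$ and $R\le Q$ with $\dom R=\dom Q$ such that $[R]\res A\subseteq B_{k,\nu}$.
\end{enumerate}

\begin{lemma}\label{settle}
If $A\subseteq\dom P$, some $Q\le P$ with the same domain settles $(A,e)$.
\end{lemma}

\begin{proof}
Let $D_k$ consist of the $R$ with $\dom R=\dom P$ such that $[R]\res A\subseteq B_{k,\nu}$ for some $\nu\in\KO$. If no extension of $P$ with the same domain satisfies (b), then Lemma \ref{fusion} applies. Select a suitable $\nu$ for each $k$ and $R\in E_k$. These notations are bounded by (F1), so the resulting $Q$ satisfies (a).
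\end{proof}

\begin{lemma}[Continuity]\label{cont}
Let $f:(2^\omega)^{\dom P}\to\omega^\omega$ be $\Delta^1_1$. There is a $Q\le P$ with the same domain, whose levels form a subsequence of those of $P$, such that $f$ is continuous on $[Q]$.
\end{lemma}

\begin{proof}
Take dense open sets $O_k$ for $f\circ g$ as in (F3). At stage $k$, retain a level $n$ beyond all those treated so far, choosing one in which $W_k$ embeds if $W_k\in\EE(P)$. Fix a point in each level skipped. Then fix a string on the next few levels that takes every string of length $n+1$ into $O_k$. Composing $g$ with the insertion of the fixed coordinates gives $Q$. The map $f\circ g^Q$ is continuous, and so by compactness is $f$ on $[Q]$.
\end{proof}

\section{Initial segment verifications}\label{versec}

Our main task is to identify an arbitrary $\Delta^1_1$ function of the generic with one of its coordinates. We begin with the consequence of h-continuity that we need. A hyperarithmetic filter is generated by a hyperarithmetic descending sequence, so in an h-continuous lattice it has an infimum.

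\begin{lemma}\label{perturb}
Let $L$ be h-continuous and let $F_1,\dots,F_m$ be hyperarithmetic filters of $L$, each with infimum $z$. Let $S\subseteq L$ be finite with $z\in S$, and let $(Y,d)$ be tame. There is a tame $(Y,d')$ with the same relations $\equiv_s$ for $s\in S$ such that $d'(\alpha,\beta)\in\bigcap_iF_i$ whenever $\alpha\equiv_z\beta$.
\end{lemma}

\begin{proof}
If two hyperarithmetic descending sequences have infima $c$ and $c'$, then their termwise join has infimum $c\vee c'$, by two applications of h-continuity. Hence $F=\bigcap_iF_i$ has infimum $z$. By induction on terms, it also follows that $p(z)=\bigwedge_{u\in F}p(u)$ for every $p$ in the lattice $L[x]$ of unary polynomial functions on $L$.

Apply Theorem \ref{repthm}(3) to evaluation at $z$, a map from $L[x]$ to $L$, and to the finite set $S\cup\{x\}$. We obtain a tame $L[x]$-space $(Y,d^*)$. Evaluation at any $u$ gives a tame $L$-space $(Y,d_u)$ by Theorem \ref{repthm}(2), and $d_z\le d$. Let $s\in S$. If $s\le d(\alpha,\beta)$, then $s\le d_u(\alpha,\beta)$ for all $u$. Otherwise $s\nleq d_z(\alpha,\beta)$, and so $s\nleq d_u(\alpha,\beta)$ for all sufficiently small $u\in F$. Finally, if $z\le d(\alpha,\beta)$, then $x\le d^*(\alpha,\beta)$ and so $u\le d_u(\alpha,\beta)$. Thus $d'=d_u$ works for sufficiently small $u\in F$.
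\end{proof}

\begin{proposition}[Splitting]\label{split}
Let $P$ have domain $A$ and let $f:(2^\omega)^A\to\omega^\omega$ be $\Delta^1_1$. There are $b\in U$ and $Q\le P$ with domain $A\cup\{b\}$ such that $f$ is continuous on $[Q]\res A$ and, for $Z,Z'\in[Q]$,
\[f(Z\res A)=f(Z'\res A)\iff Z_b=Z'_b.\]
If $U$ is a lattice and $A$ is a sublattice containing $0$, we can take $b\in A$.
\end{proposition}

\begin{proof}
Take $L,\iota,r$ from Lemma \ref{approx} for $\EE(P)$, and $\langle\Theta_n\rangle$ from Theorem \ref{repthm}(4). By Theorem \ref{repthm}(3) applied to $r:L\to\Id(U)$, each member of $\CC(A)$ is the trace of a tame $L$-space, and so embeds in almost all $\Theta_n$. By Lemmas \ref{reshape} and \ref{cont}, after passing to a subsequence of the $\Theta_n$, we may assume that $P$ has levels $\Theta_n$ and that $f$ is continuous on $[P]$. We write $f(\xi)$ for $f(g(\xi))$, and $f[\sigma]$ for $\{f(\xi)\mid\sigma\subset\xi\}$. The letter $t$ denotes an infinite tail.

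\medskip\noindent\emph{The choice of $z$.}
Say that $\sigma$ \emph{neutralizes} $(\gamma,\delta)$ if $\gamma,\delta\in\Theta_{|\sigma|}$ and $f(\tau\gamma t)=f(\tau\delta t)$ for all $\tau\supseteq\sigma$ and all $t$. This relation is hyperarithmetic and passes to extensions of $\sigma$. Write $\gamma\sim_\xi\delta$ if some initial segment of $\xi$ neutralizes $(\gamma,\delta)$. This is an equivalence relation on $\Theta$ that includes $\equiv_1$. Put
\[F(\xi)=\{u\in L\mid(\forall\gamma,\delta\in\Theta)(\gamma\equiv_u\delta\rightarrow\gamma\sim_\xi\delta)\}.\]
The meet interpolants show that $F(\xi)$ is a filter. Let $z(\xi)$ be its infimum if there is one, and $\infty$ otherwise. This is a $\Delta^1_1$ function into a countable discrete set, so by (F3) it is continuous on the intersection of a hyperarithmetic sequence of dense open sets $O_k$.

Call $\xi$ \emph{generic} if every finite modification of $\xi$ lies in every $O_k$ and has, for each pair $(\gamma,\delta)$, an initial segment that either neutralizes the pair or has no extension that does. The generic points are the intersection of a hyperarithmetic sequence of dense open sets. So we can fix a hyperarithmetic generic $\xi^*$. The filter $F(\xi^*)$ is hyperarithmetic and hence has an infimum $z$. Fix $\rho\subset\xi^*$ such that $z(\xi)=z$ for all generic $\xi\supset\rho$.

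\medskip\noindent\emph{One level of the new condition.}
Let $\Sigma$ be the set of strings of some length $l\ge|\rho|$ that extend $\rho$, and let $Y$ be tame. We claim that there are $l'>l$ and an embedding $e:Y\to\prod_{l\le n<l'}\Theta_n$ of $A$-structures such that, for all $\sigma\in\Sigma$ and $\alpha,\beta\in Y$:
\begin{enumerate}
\item[(i)] if $\alpha\equiv_z\beta$, then $f(\sigma e(\alpha)t)=f(\sigma e(\beta)t)$ for all $t$;
\item[(ii)] if $\alpha\not\equiv_z\beta$, then $f[\sigma e(\alpha)]\cap f[\sigma e(\beta)]=\emptyset$.
\end{enumerate}

Let $\xi_\sigma$ be $\xi^*$ with its first $l$ entries replaced by $\sigma$. The filters $F(\xi_\sigma)$ are hyperarithmetic and have infimum $z$. By Lemma \ref{perturb} with $S=\iota[A]\cup\{z\}$, we may assume that $d(\alpha,\beta)$ belongs to all of them whenever $\alpha\equiv_z\beta$.

Consider a triple $(\sigma,\alpha,\beta)$ with $\alpha\not\equiv_z\beta$. Then $u=d(\alpha,\beta)$ is not in $F(\xi_\sigma)$, so there are $\gamma\equiv_u\delta$ with $\gamma\not\sim_{\xi_\sigma}\delta$. One of the three homogeneity interpolants is therefore an isometry $h:Y\to\Theta$ with $h\alpha\not\sim_{\xi_\sigma}h\beta$. Assign such an $h$ to the triple. Let $H$ be a finite nonempty set of isometries $Y\to\Theta$ that contains all those assigned.

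By genericity, choose $m\ge l$ so large that the members of $H$ map into $\Theta_m$, and each $\xi_\sigma\res m$ decides each pair $(h\alpha,h\beta)$ with $h\in H$: it either neutralizes the pair or has no extension that does. The first alternative holds whenever $\alpha\equiv_z\beta$. The second holds whenever $h$ is assigned to $(\sigma,\alpha,\beta)$.

Start with $e(\eta)=\xi^*\res[l,m)$ for every $\eta\in Y$. We extend $e$ by steps of two kinds. We either append one string to all the $e(\eta)$, or take an $h\in H$ and append $h\eta$ to each $e(\eta)$. Both kinds preserve the congruences $\equiv_a$. They also preserve (i), since for $\alpha\equiv_z\beta$ the strings $e(\alpha)$ and $e(\beta)$ differ only by neutralized pairs. One step of the second kind makes $e$ an embedding, and it then remains one.

It remains to arrange (ii) for each triple $(\sigma,\alpha,\beta)$ in turn. Let $h$ be the assigned isometry. As $\sigma e(\alpha)$ does not neutralize $(h\alpha,h\beta)$, there are $\tau$ and $t$ with
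\[f(\sigma\,e(\alpha)\,\tau\,h(\alpha)\,t)\ne f(\sigma\,e(\alpha)\,\tau\,h(\beta)\,t).\]
The value $f(\sigma\,e(\beta)\,\tau\,h(\beta)\,t)$ differs from one of the two sides. If it differs from the left side, append $\tau h(\eta)$ to each $e(\eta)$. Otherwise append $\tau h(\beta)$ to all of them. By continuity, appending a long enough initial segment of $t$ now secures (ii) for this triple. Later steps preserve it, and the claim is proved.

\medskip\noindent\emph{The condition $Q$.}
Let $b=r(z)$. List the tame $L$-spaces as $\langle Y_k\rangle$, each infinitely often; if $b\in A$, list only those on which $\equiv_z$ and $\equiv_{\iota b}$ agree. Regard each $Y_k$ as an $(A\cup\{b\})$-structure in which $\equiv_b$ is $\equiv_z$. By Theorem \ref{repthm}(3), applied to $r$ and $\iota[A]\cup\{z\}$, every member of $\CC(A\cup\{b\})$ occurs infinitely often.

Starting at $l=|\rho|$, apply the claim successively to $Y_0,Y_1,\dots$, always taking the first suitable embedding $e_k$. Conditions (i) and (ii) are hyperarithmetic, and hence so is the embedding
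\[E(y)=\rho\,e_0(y_0)\,e_1(y_1)\cdots\qquad\Bigl(y\in\prod_kY_k\Bigr).\]
By (i), changing one coordinate of $y$ within its $\equiv_z$ class does not change $f(E(y))$. By continuity, $y\equiv_zy'$ implies $f(E(y))=f(E(y'))$. Suppose instead that $k$ is least with $y_k\not\equiv_zy'_k$. We may change the first $k$ coordinates of $y'$ to those of $y$, and (ii) then gives $f(E(y))\ne f(E(y'))$.

Let $Q$ have levels $Y_k$ and maps $g_a\circ E$ for $a\in A$. If $b\notin A$, let $g_b$ code the sequence of $\equiv_z$ classes. This $Q$ is as required. For the last assertion of the proposition, take $L=A$.
\end{proof}

\begin{definition}
The \emph{requirements at} a finite set $A\subseteq U$ are the following countably many properties of conditions $Q$ with $A\subseteq\dom Q$. Here $f$ ranges over total $\Delta^1_1$ maps into $\omega^\omega$.
\begin{enumerate}
\item[(R1)] For $a,b,c\in A$ with $c\le a\vee b$: on $[Q]$, $Z_c$ is a function of $(Z_a,Z_b)$.
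\item[(R2)] For $a\nleq b$ in $A$ and each $f$: $Z_a\ne f(Z_b)$ for all $Z\in[Q]$.
\item[(R3)] For each $f$: $f$ is continuous on $[Q]\res A$ and, for some $b\in\dom Q$, $f(Z\res A)$ and $Z_b$ determine each other on $[Q]$.
\item[(R4)] For each $\Delta^1_1$ set $B$: $[Q]\res A$ is contained in $B$ or disjoint from it.
\item[(R5)] For each $e$: $Q$ settles $(A,e)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{dense}
If $A\subseteq\dom P$, each requirement at $A$ is met by some $Q\le P$. If $U$ is a lattice and $\dom P$ is a sublattice containing $0$, we can take $\dom Q=\dom P$.
\end{lemma}

\begin{proof}
For (R1), apply Lemma \ref{reshape} to a list, with infinite repetition, of the members of $\EE(P)$ in which $\equiv_a$ and $\equiv_b$ together imply $\equiv_c$. For (R2), first make $f(Z_b)$ continuous. The two point space with value $b$ is tame, so there are $\xi\equiv_b\eta$ with $\xi\not\equiv_a\eta$. At one of these two points $g_a\ne f\circ g_b$, and the same then holds on a cone. For (R4), make the characteristic function of $B$ continuous and pass to a cone. Proposition \ref{split} gives (R3) and Lemma \ref{settle} gives (R5).
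\end{proof}

\begin{proposition}\label{generic}
Let $\GG$ be a downward directed set of conditions that meets every requirement at every finite $A\subseteq U$. There is a family $G=\langle G_u\mid u\in U\rangle$ with $G\res\dom P\in[P]$ for all $P\in\GG$. The map $u\mapsto\deg_h(G_u)$ is an isomorphism of $U$ onto an ideal of dominated hyperdegrees.
\end{proposition}

\begin{proof}
The family exists by compactness. Suppose that $\Phi_e^{G\res A}$ is a well ordering of $\omega$ of type $\ck$. A condition $Q\in\GG$ that settles $(A,e)$ must do so by (b), say for $k$. Choose $\nu$ with $G\res A\in B_{k,\nu}$. By (R4) some $R\le Q$ in $\GG$ has $[R]\res A\subseteq B_{k,\nu}$. Then $R\res\dom Q$ contradicts (b). Thus $\omega_1^{G\res A}=\ck$ for every finite $A$.

If $c\le a\vee b$, then by (R1) $\{G_c\}$ is $\Sigma^1_1$ in $G_a\oplus G_b$, so $G_c\le_hG_a\oplus G_b$. Hence the map preserves order and join. It preserves nonorder by (R2) and (F2). Any function hyperarithmetic in $G_u$ has the form $f(G_u)$. By (R3) and the same singleton argument, it has the hyperdegree of some $G_b$. It is bounded by the hyperarithmetic function that gives the maxima of the coordinates of $f$ on the compact set $[Q]\res\{u\}$ supplied by (R3).
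\end{proof}

If $U$ is countable, Lemmas \ref{reshape} and \ref{dense} give a descending sequence of conditions meeting all requirements. The sets $\Th(A)$ and $\CC(A)$ are uniformly arithmetic in $U$. So conditions, extension and the requirements are uniformly arithmetic in $\KO\oplus U$, and we can choose the sequence and $G$ hyperarithmetic in $\KO\oplus U$. This proves Theorem \ref{main}, subject to Theorem \ref{repthm}.

\section{The representation theorem}\label{repsec}

Meet interpolants go back to J\'onsson [1953], and the use of three maps for homogeneity to Lerman [1971]. We obtain both from one operation. It uses only meets, which is what allows us to pull it back.

Let $Y$ and $X$ be $L$-spaces, with $\gamma,\delta\in Y$ and $\alpha,\beta\in X$ such that $x=d(\alpha,\beta)\le d(\gamma,\delta)$. Form the disjoint union of four \emph{pieces}: $Z_0=Y$ and three copies $Z_1,Z_2,Z_3$ of $X$. Each $Z_i$ has two \emph{terminals} $s_i,t_i$. These are $\delta,\gamma$ for $i=0$ and the copies of $\alpha,\beta$ otherwise. Link $t_i$ to $s_{i+1}$, with indices modulo $4$.

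Two points in different pieces are joined by two routes around this cycle. A route \emph{crosses} the pieces strictly between its first and last. Together the two routes cross two different pieces, so at least one of them crosses a copy of $X$. Choose the route that crosses no copy of $X$ if there is one, and otherwise choose by a fixed symmetric rule. Define $d$ between the two points to be the meet of the values of $d$ on the segments of the chosen route within the pieces. Inside each piece, leave $d$ unchanged. We call the result a \emph{gluing} of $X$ to $Y$.

\begin{lemma}
A gluing is an $L$-space.
\end{lemma}

\begin{proof}
Fix $u\in L$. Let $\approx$ be the equivalence relation generated by the links and by the relations $\equiv_u$ on the pieces. It suffices to show that $\xi\approx\eta$ if and only if $u\le d(\xi,\eta)$. The implication from right to left is clear.

Suppose that $u\le x$. Then the two terminals of each piece are already congruent in that piece, so $\approx$ adds nothing within a piece. If points of different pieces are related, each is congruent to the terminals of its own piece. So $u$ lies below the value of every segment of either route.

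Suppose that $u\nleq x$. Then no chain of congruences can cross a copy of $X$. A chain therefore cannot leave a piece by one link and return by the other, and again nothing is added within a piece. A shortest chain between points of different pieces follows a route that crosses no copy of $X$, and this is the chosen route.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repthm}]
Let the tame spaces form the least class that contains the two point spaces and is closed under isomorphism and gluing. Parts (1) and (2) are immediate.

We prove (3) by induction on the construction of the space, for all $S$ simultaneously. For a two point space with value $w$, use the value $\bigvee\{s\in S\mid\varphi(s)\le w\}$. For a gluing of $X$ to $Y$, first apply the induction hypothesis to $X$ and $S$. Let $x^*$ be the resulting value $d^*(\alpha,\beta)$, so that
\[\varphi(x^*)\le d(\alpha,\beta)\le d(\gamma,\delta).\]
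Next apply the hypothesis to $Y$ and $S\cup\{x^*\}$. This gives $x^*\le d^*(\gamma,\delta)$, so the two new spaces can be glued at the same points. Values of $d$ and $d^*$ between pieces are meets over the same segments. Both assertions of (3) pass to such meets.

For (4), start with any tame $\Theta_0$ and perform one gluing at each step, so that every tuple $(X,\alpha,\beta,\gamma,\delta)$ is eventually treated. The three copies of $X$ give the homogeneity interpolants. For the meet interpolants, take a two point space $\{\theta,\theta'\}$ with value $x$. Glue to it a two point space with value $y$, using $\theta'$ for both terminals. In the resulting tame space, $d(\theta,t_1)=x\wedge y$ and $\theta\equiv_x\theta'\equiv_1s_1\equiv_yt_1$. Apply homogeneity to this space and the pair $\theta,t_1$.
\end{proof}

\section{Distributive lattices of size $\aleph_1$}\label{alephsec}

The conditions in Theorem \ref{aleph} are clearly necessary. Fix a distributive lattice $U$ of size at most $\aleph_1$ that satisfies them. It is locally finite and so approximable. Following the plan of Abraham and Shore [1986], we build the filter for Proposition \ref{generic} along a chain of countable ideals, making each stage generic enough to be extended. In this section $K$ and its variants denote finite sublattices containing $0$, and $J(K)$ is the set of nonzero join irreducible elements of $K$.

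\begin{definition}
A \emph{cube} $q$ on $K$ is a family of hyperarithmetic continuous injections $g^q_a:(2^\omega)^{J(K)\cap\dn a}\to2^\omega$ for $a\in K$. For a downward closed $S\subseteq U$, $q\res S$ is the subfamily indexed by $K\cap S$. It is a cube when $S$ is an ideal.
\end{definition}

We regard a cube as a condition with levels $(2^n)^{J(K)}$ by cutting each coordinate into blocks. Every finite $K$-space embeds in almost all of these levels, by coding its $\equiv_j$ classes for $j\in J(K)$.

Conversely, every condition with domain $K$ is extended by a cube on $K$. For $j\in J(K)$, consider the two point space with value $\bigvee\{a\in K\mid j\nleq a\}$. By distributivity its points are congruent modulo $a$ exactly when $j\nleq a$. Embed infinitely many copies of each of these spaces in distinct levels, and fix a point in every other level.

The requirements are preserved by extensions with the same domain. So by Lemma \ref{dense}, a cube on $K$ can be extended to a cube on $K$ that meets any given requirement at a subset of $K$. By the last part of Lemma \ref{approx}, meeting a requirement is invariant under isomorphisms of the domain of a cube.

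\begin{lemma}[Lifting]\label{lift}
Let $q$ be a cube on $K\subseteq K'$ and let $S$ be downward closed. Let $p$ be a family of maps as in the definition of a cube on $K'$, but given only for $a\in K'\cap S$. If $p\res\dn a\le q\res\dn a$ for all $a\in K\cap S$, then there is a cube $q'\le q$ on $K'$ with $q'\res S=p$.
\end{lemma}

\begin{proof}
For $a\in K\cap S$, the map $H_a=(g^q_a)^{-1}g^p_a$ is a hyperarithmetic continuous injection. The hypothesis implies that these maps commute with the coordinate projections. Let $\eta\in(2^\omega)^{J(K')}$ and $j\in J(K)$. If $j\in S$, let $h_j(\eta)$ be the $j$th coordinate of $H_j(\langle\eta_i\mid i\le j\rangle)$. Otherwise let $h_j(\eta)=\bigoplus_{i\le j}\eta_i$.

For $a\in K$, the tuple $\langle h_j(\eta)\mid j\le a\rangle$ depends only on $\langle\eta_i\mid i\le a\rangle$. It also determines that tuple, because each $i\in J(K')$ below $a$ is join prime and so lies below some $j\in J(K)$ with $j\le a$. Put $g^{q'}_a(\eta)=g^q_a(\langle h_j(\eta)\mid j\le a\rangle)$ for $a\in K$. This agrees with $p$ on $K\cap S$. Use $p$ on the rest of $K'\cap S$, and any recursive injections elsewhere.
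\end{proof}

Let $I$ be an ideal, $k=\max(K\cap I)$, and $N$ a sublattice with $K\cap I\subseteq N\subseteq\dn k$. By distributivity, $K\vee N=\{x\vee y\mid x\in K,\ y\in N\}$ is a sublattice, and its intersection with $I$ is $N$. We write $K^I$ for $K\vee\dn k$.

\begin{definition}
Let $I$ be a countable ideal. A filter $\GG$ in the set of cubes with domains contained in $I$ is \emph{good for $I$} if its domains cover $I$ and the following holds. Whenever $q$ is a cube on any $K\subseteq U$ with $q\res I\in\GG$, and $D$ is a requirement at a subset of $K$, there is a cube $q'\le q$ meeting $D$ with $\dom q'\subseteq K^I$ and $q'\res I\in\GG$.
\end{definition}

\begin{proposition}\label{extend}
If $\GG$ is good for $I$ and $I'\supseteq I$ is a countable ideal, then some $\GG'\supseteq\GG$ is good for $I'$.
\end{proposition}

\begin{proof}
We first note the following fact.
\begin{enumerate}
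\item[$(*)$] If $s$ is a cube in $I'$ with $s\res I\in\GG$, $p\in\GG$, and $B\subseteq I'$ is finite, then there is a cube $s'\le s,p$ in $I'$ with $B\subseteq\dom s'$ and $s'\res I\in\GG$.
\end{enumerate}
To see this, let $K_1$ be generated by $B$, $\dom s$ and $\dom p$. Choose $p'\in\GG$ extending $p$ and $s\res I$ whose domain includes $K_1\cap I$. By restricting $p'$, we may assume that its domain has maximum $\max(K_1\cap I)$. Now lift $s$ over $p'$ to $K_1\vee\dom p'$ by Lemma \ref{lift}.

We construct cubes $r_0\ge r_1\ge\cdots$ in $I'$ with $r_n\res I\in\GG$, and let $\GG'$ be the filter they generate. Using $(*)$, we arrange that $\GG\subseteq\GG'$ and that the domains cover $I'$.

Consider a pair $(q,D)$ as in the definition of goodness, with $K=\dom q$ and $k=\max(K\cap I')$. Suppose that the current cube $r$ extends $q\res I'$. Lift $q$ to a cube $q_1$ on $K\vee(\dom r\cap\dn k)$ with $q_1\res I'=r\res\dn k$. Then $q_1\res I\in\GG$. As $\GG$ is good, there is a $q'\le q_1$ meeting $D$ with $q'\res I\in\GG$ and
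\[\dom q'\subseteq(\dom q_1)^I\subseteq K^{I'}.\]
The cube $s=q'\res I'$ has its domain inside $\dn k$ and extends $r\res\dn k$. By $(*)$ take $s'\le s,\,r\res I$ in $I'$ with $\dom r\subseteq\dom s'$ and $s'\res I\in\GG$. Apply Lemma \ref{lift} to $r$ and $s'\res S$, where $S=I\cup\dn k$. We obtain $r'\le r$ with $r'\res I\in\GG$ and $r'\le s$. Taking $r'$ as the next cube puts $q'\res I'$ into $\GG'$, as required for $(q,D)$.

It remains to see that countably many pairs suffice. Call two pairs equivalent if their domains $K,\tilde K$ have the same intersection with $I'$, and some isomorphism $\theta:K\to\tilde K$ fixes that intersection pointwise and carries one pair to the other. There are only countably many classes. For $x,x'\in K$ and $y,y'\le k$, distributivity gives
\[x\vee y\le x'\vee y'\iff(x\wedge k)\vee y\le(x'\wedge k)\vee y'\ \text{ and }\ x\vee k\le x'\vee k.\]
So $x\vee y\mapsto\theta(x)\vee y$ is an isomorphism of $K^{I'}$ onto $\tilde K^{I'}$ that fixes $\dn k$. It carries a solution $q'$ for one pair to a solution for the other with the same restriction to $I'$. We therefore consider one representative of each class infinitely often. If $q\res I'\in\GG'$, then almost all $r_n$ extend it, and the class is treated.
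\end{proof}

\begin{proof}[Proof of Theorem \ref{aleph}]
Write $U$ as the union of a continuous increasing chain of countable ideals $I_\alpha$, $\alpha<\omega_1$, with $I_0=\{0\}$. Any one cube on $\{0\}$ forms a good filter for $I_0$, since requirements can be met without enlarging domains. At successors use Proposition \ref{extend}, and at limits take unions.

To check goodness at a limit $\lambda$, suppose that $q$ is a cube on $K$ with $q\res I_\lambda\in\GG_\alpha$ for some $\alpha<\lambda$. Then $K\cap I_\lambda=K\cap I_\alpha$. So $K^{I_\lambda}=K^{I_\alpha}$, and the intersection of this lattice with $I_\lambda$ is contained in $I_\alpha$. The cube $q'$ provided for $I_\alpha$ therefore works for $I_\lambda$.

Finally, given a requirement at $A$, choose $\alpha$ and $q\in\GG_\alpha$ with $A\subseteq\dom q$. The resulting $q'$ has its domain in $I_\alpha$, so it belongs to $\GG_\alpha$. Thus Proposition \ref{generic} applies to $\bigcup_\alpha\GG_\alpha$.
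\end{proof}

\section{Counterexamples and questions}\label{quest}

Our examples use a version of the successor models of Shore [1981]. Take \emph{points} $e_0,e_1,g$ and $d_n$ for $n\in\omega$, and \emph{lines}
\[\ell_n=\{d_n,d_{n+1},e_{n\bmod2}\},\qquad m_n=\{d_n,g\},\qquad f_i=\{d_n\mid n\bmod 2=i\}\]
for $n\in\omega$ and $i<2$. Two lines share at most one point. So the empty set, the singletons, the lines and the set of all points form a recursive lattice $M$ under inclusion. We identify points with their singletons. For $i=n\bmod2$ we have $d_{n+1}=(d_n\vee e_i)\wedge f_{1-i}$.

\begin{proof}[Proof of Corollary \ref{nonhyp}]
For $X\subseteq\omega$, let $M_X$ be the lattice obtained by deleting the lines $m_n$ for $n\in X$. It is generated by $d_0,e_0,e_1,f_0,f_1,g$, and $n\in X$ if and only if $d_n\vee g=f_0\vee f_1$. Hence $M_\KO$ embeds in no hyperarithmetic lattice. We show that it is approximable.

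For $Y\subseteq X$, sending the deleted lines to the top is an usl homomorphism $M_Y\to M_X$ that fixes $M_X$. Each inequality $a\le t$ is equivalent to a positive existential statement in $\le,\vee,0$, obtained by replacing meets by variables for common lower bounds. So if an inequality about a finite $A\subseteq M_\KO$ holds in $M_Y$, and $Y\subseteq X\subseteq\KO$, then it holds in $M_X$. Conversely, if it holds in $M_\KO$, it holds in $M_Y$ for some finite $Y\subseteq\KO$, since its evaluation uses finitely many joins. Thus $\Th(A)$ is $\Pi^1_1$.

Given a hyperarithmetic $R\subseteq\Th(A)$, select such a finite set for each member of $R$. Their union $Y$ is a hyperarithmetic subset of $\KO$. The lattice $M_Y$ is hyperarithmetic and of finite height, and so h-continuous. It satisfies $R$ and maps to $M_\KO$ as required.
\end{proof}

Now let $K$ be a bounded hyperarithmetic lattice with a least nonzero element. List its nonzero elements as $\langle k_n\rangle$, recursively in $K$. Let $K^+$ consist of the following elements of $K\times M$:
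\begin{itemize}
\item $(y,\emptyset)$ and $(y,g)$ for all $y\in K$;
\item $(y,d_n)$ for $y\ngeq k_n$, and $(y,m_n)$ for $y\ge k_n$;
\item $(0,T)$ for $T$ among $e_0,e_1,f_0,f_1$ and the $\ell_n$;
\item the top element.
\end{itemize}
This set is closed under meets. Moreover, each $(w,T)$ outside $K^+$ has a least element of $K^+$ above it. This is $(w\vee k_n,m_n)$ if $T$ is $d_n$ or $m_n$, and the top otherwise. So $K^+$ is a lattice, recursive in $K$.

We identify $y\in K$ with $(y,\emptyset)$, so that $K$ is a principal ideal of $K^+$ with top $1_K$. We write $d_n,e_i,f_i,g$ for the corresponding pairs with first coordinate $0$. Then, for $i=n\bmod2$:
\begin{enumerate}
\item[$(\dagger)$] $d_{n+1}$ is the only $x$ with $x\le d_n\vee e_i$, $x\le f_{1-i}$ and $f_{1-i}\le x\vee f_i$;
\item[$(\ddagger)$] $k_n$ is the only $x$ with $x\le1_K$, $x\le d_n\vee g$ and $g\le x\vee d_n$.
\end{enumerate}
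Also $k_n=1_K\wedge(d_n\vee g)$, so $K^+$ is generated by $1_K,d_0,e_0,e_1,f_0,f_1,g$.

Call $K$ \emph{labelled} if in each principal ideal of $K$ every element is first order definable without parameters. The proof of (1) below adapts to $\Dh$ the idea behind the completeness theorem of Lubarsky [1987].

\begin{theorem}\label{sharp}
Let $K$ be a labelled bounded hyperarithmetic lattice with a least nonzero element.
\begin{enumerate}
\item If $K^+$ is isomorphic to an initial segment of $\Dh$, then every hyperarithmetic descending sequence in $K$ has an infimum.
\item $K^+$ is isomorphic to an initial segment of $\Dh$ with dominated top if and only if $K$ is h-continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Identify $K^+$ with the hyperdegrees below that of a set $G$. The hyperdegrees below $\KO$ do not form a lattice (see Kjos-Hanssen and Shore [2010, \S6], who refer to Odifreddi). So $\KO\nleq_hG$, and $\omega_1^G=\ck$ by (F2).

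Fix representatives of the seven generators. On indices of sets hyperarithmetic in $G$, join is recursive and $\le_h$ is $\Pi^1_1(G)$. By $(\dagger)$ and $(\ddagger)$, being an index of a set of degree $k_n$ is $\Pi^1_1(G)$, uniformly in $n$. Selection gives a sequence of representatives $\langle G_u\mid u\in K\rangle\le_hG$.

We next bound all the reductions involved. By selection and boundedness relative to $G$, there is an $\alpha_0<\ck$ with $G_u\le_TG_v^{(\alpha_0)}$ whenever $u\le v$ in $K$. Given $\alpha_n$, the sets $X\le_TG_{1_K}^{(\alpha_n)}$ can be listed hyperarithmetically in $G$, and each has the hyperdegree of some $G_u$. So there is an $\alpha_{n+1}<\ck$, greater than $\alpha_n+\alpha_n$, such that each such $X$ satisfies
\[X\le_TG_u^{(\alpha_{n+1})}\quad\text{and}\quad G_u\le_TX^{(\alpha_{n+1})}\]
for some $u$. Notations for the $\alpha_n$ can be selected hyperarithmetically in $G$, so $\lambda=\sup_n\alpha_n<\ck$.

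Write $X\le_\lambda Y$ if $X\le_TY^{(\beta)}$ for some $\beta<\lambda$. This relation is transitive, since $\lambda$ is closed under addition. On $\mathcal S=\{X\mid X\le_\lambda G_{1_K}\}$ it agrees with $\le_h$. If $Y\in\mathcal S$ has hyperdegree $u$, then the $\lambda$-degrees below $Y$ correspond exactly to the elements of $\dn u$. Fix a notation for $\lambda$, and with it a standard list of the sets $X\le_\lambda Y$ for every $Y$. This list, the relation $\le_\lambda$ on it and the satisfaction relation of the resulting partial order are $\Delta^1_1(Y)$, uniformly in $Y$.

Let $c_0\ge c_1\ge\cdots$ be hyperarithmetic, and let $\langle a_m\rangle$ be a hyperarithmetic list of its lower bounds. As $K$ is hyperarithmetic and labelled, we can find hyperarithmetically formulas defining $c_{m+1}$ and $a_m$ in $\dn c_m$. Let $\Psi_m(Y)$ and $\Gamma_m(Y)$ be the first sets in the list for $Y$ whose $\lambda$-degrees satisfy these respective formulas, or $\emptyset$ if there are none. These maps are uniformly $\Delta^1_1$. Put
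\[Y_0=G_{c_0},\qquad Y_{m+1}=\Psi_m(Y_m),\qquad A_m=\Gamma_m(Y_m).\]
By induction, $Y_m$ and $A_m$ lie in $\mathcal S$ and have degrees $c_m$ and $a_m$. For each $m$, the tail $\langle Y_j,A_j\mid j\ge m\rangle$ is hyperarithmetic in $Y_m$. So are the finitely many $A_j$ with $j<m$. Hence $\bigoplus_jA_j\le_hY_m$ for every $m$. Its degree $c$ is a lower bound of the $c_m$ that lies above every $a_j$, and so is their infimum.

(2) Suppose in addition that $G$ is dominated, and let $p,q\in K$ satisfy $q\le p\vee c_m$ for all $m$. We must show that $q\le p\vee c$. Let $i_m$ be the first position of $G_q$ in the list for $G_p\oplus Y_m$. Let $\mathcal B$ be the $\Delta^1_1$ class of tuples $(P,Q,\langle Y'_m\rangle,\langle i'_m\rangle)$ such that, for all $m$, $Y'_{m+1}=\Psi_m(Y'_m)$ and $i'_m$ is the first position of $Q$ in the list for $P\oplus Y'_m$. It contains the tuple $W=(G_p,G_q,\langle Y_m\rangle,\langle i_m\rangle)$, which is hyperarithmetic in $G$.

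Like every $\Delta^1_1$ class, $\mathcal B$ is a one-one projection of the set of paths of a recursive tree. The path over $W$ is hyperarithmetic in $G$, and so has a hyperarithmetic bound. The paths obeying that bound project to a hyperarithmetically coded compact set $\mathcal B_0$ with $W\in\mathcal B_0\subseteq\mathcal B$.

On $\mathcal B_0$, the triple $(P,Y'_m,i'_m)$ determines $Q$ and $i'_{m+1}$. By compactness there is a hyperarithmetic function $n$ such that $P\res n(m)$, $Y'_m\res n(m)$ and $i'_m$ determine $Q\res m$ and $i'_{m+1}$ on $\mathcal B_0$. Let $X=\langle Y_m\res n(m)\mid m\in\omega\rangle$. Then $X\le_hY_m$ for every $m$, so its degree is at most $c$. Starting from $i_0$, we recover all the $i_m$ and $G_q$ hyperarithmetically from $G_p\oplus X$. Thus $q\le p\vee c$.

Conversely, suppose that $K$ is h-continuous. By Theorem \ref{main} it suffices to show that $K^+$ is h-continuous, as it is then approximable. A hyperarithmetic descending sequence in $K^+$ eventually has the form $(y_m,T)$ with $T$ fixed. If $y=\bigwedge_my_m$, then $(y,T)$ lies in $K^+$ and is its infimum. The join of $(y_m,T)$ with $(y',T')$ is the least element of $K^+$ above $(w_m,T\vee T')$, where $w_m=y_m\vee y'$ has infimum $w=y\vee y'$. Which case of the description of that element applies depends at most on one test, either $w_m\ge k_n$ or $w_m\ne0$. As $K$ has a least nonzero element, the test eventually has the same outcome for $w_m$ as for $w$. In each case the operation preserves the infimum, by h-continuity of $K$.
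\end{proof}

\begin{proof}[Proof of Theorem \ref{ctrex}]
Let $K$ be the standard recursive chain $\omega+\omega^*$. In any principal ideal, each element is at a finite distance from the top or the bottom, so $K$ is labelled. Its upper half is a recursive descending sequence with no infimum. By Theorem \ref{sharp}(1), $K^+$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Let $T\subseteq\omega^{<\omega}$ be a nonempty recursive tree. Form $T'$ by attaching two new finite unbranched paths to each node of $T$. Let $K_T$ consist of a least element $0$ and elements $a_\sigma,c_\sigma$ for $\sigma\in T'$. We put $a_\sigma\le a_\tau$ and $c_\tau\le c_\sigma$ when $\sigma\subseteq\tau$, and $a_\sigma\le c_\tau$ when $\sigma$ and $\tau$ are comparable. This is a lattice: elements with incomparable indices have meet $a_\rho$ and join $c_\rho$, where $\rho$ is the longest common initial segment of the indices. Its least nonzero element is $a_\emptyset$.

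If $\tau$ is the first node of a new path, then $\dn c_\tau$ is a finite chain. Choose the lengths of the paths recursively so that these chains all have different sizes. They are exactly the maximal linearly ordered principal ideals. For $\rho\in T$, each element of $\dn c_\rho$ either lies in one of these chains within $\dn c_\rho$ or is the join of the tops of two of them. All other principal ideals are finite chains. So $K_T$ is labelled.

If $T$ has a hyperarithmetic path $\pi$, then $\langle c_{\pi\res n}\rangle$ has no infimum. If it has none, then every hyperarithmetic descending sequence in $K_T$ is eventually constant, and $K_T$ is h-continuous. By Theorem \ref{sharp}, $K_T^+$ is isomorphic to an initial segment of $\Dh$ exactly when $T$ has no hyperarithmetic path. By the Spector--Gandy theorem this property of recursive trees is $\Sigma^1_1$-complete.
\end{proof}

The general classification problem remains open. The gap between the two parts of Theorem \ref{sharp} is a natural place to begin.

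\begin{question}
Let $K$ be as in Theorem \ref{sharp}. If $K^+$ is isomorphic to an initial segment of $\Dh$, must $K$ be h-continuous?
\end{question}

Proposition \ref{extend} uses the fact that a distributive lattice has only countably many types of finite extensions over a countable principal ideal. This fails for distributive usls and for locally finite lattices.

\begin{question}
Does Theorem \ref{aleph} hold for distributive usls, or for locally finite lattices?
\end{question}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Abraham, U. and Shore, R. A. [1986], Initial segments of the degrees of size $\aleph_1$, \emph{Israel J. Math.} \textbf{53}, 1--51.
\item Adamowicz, Z. [1976], On finite lattices of degrees of constructibility of reals, \emph{J. Symbolic Logic} \textbf{41}, 313--322.
\item Barnes, J. [2016], On the decidability of the $\Sigma_2$ theories of the arithmetic and hyperarithmetic degrees as uppersemilattices, arXiv:1606.07392.
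\item Barnes, J. [2017], The $\Sigma_2$ theory of $\Dh(\le_h\KO)$ as an uppersemilattice with least and greatest element is decidable, arXiv:1704.06347.
\item Feferman, S. [1965], Some applications of the notions of forcing and generic sets, \emph{Fund. Math.} \textbf{56}, 325--345.
\item Gandy, R. O. and Sacks, G. E. [1967], A minimal hyperdegree, \emph{Fund. Math.} \textbf{61}, 215--223.
\item Groszek, M. and Shore, R. A. [1988], Initial segments of the degrees of constructibility, \emph{Israel J. Math.} \textbf{63}, 149--177.
\item J\'onsson, B. [1953], On the representation of lattices, \emph{Math. Scand.} \textbf{1}, 193--206.
\item Kjos-Hanssen, B. and Shore, R. A. [2010], Lattice initial segments of the hyperdegrees, \emph{J. Symbolic Logic} \textbf{75}, 103--130. Statement numbers refer to arXiv:1408.3147.
\item Lachlan, A. H. [1968], Distributive initial segments of the degrees of unsolvability, \emph{Z. Math. Logik Grundlag. Math.} \textbf{14}, 457--472.
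\item Lachlan, A. H. and Lebeuf, R. [1976], Countable initial segments of the degrees of unsolvability, \emph{J. Symbolic Logic} \textbf{41}, 289--300.
\item Lerman, M. [1971], Initial segments of the degrees of unsolvability, \emph{Ann. of Math.} \textbf{93}, 365--389.
\item Lubarsky, R. S. [1987], Lattices of c-degrees, \emph{Ann. Pure Appl. Logic} \textbf{36}, 115--118.
\item Pudl\'ak, P. [1985], On congruence lattices of lattices, \emph{Algebra Universalis} \textbf{20}, 96--114.
\item Sacks, G. E. [1990], \emph{Higher Recursion Theory}, Springer, Berlin.
\item Shore, R. A. [1981], The theory of the degrees below $0'$, \emph{J. London Math. Soc.} (2) \textbf{24}, 1--14.
\item Spector, C. [1956], On degrees of recursive unsolvability, \emph{Ann. of Math.} \textbf{64}, 581--592.
\item Thomason, S. K. [1970], On initial segments of hyperdegrees, \emph{J. Symbolic Logic} \textbf{35}, 189--197.
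\end{list}

\end{document}
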